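# Double Steps Suffice for the Missing Rung Problem in Vibrational Ladder Climbing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a criterion for a vanishing transition dipole moment to interrupt vibrational ladder climbing, and we prove that the interruption can be bypassed. The missing rung is not universal: a polar bond with a single-peaked dipole function can lose no rung, one rung, or every rung. For a Morse oscillator, an exact sum rule shows that single and double steps nevertheless connect the ground state to the top of the ladder for every such dipole function. The corresponding statement holds semiclassically for any smooth single-well potential. For long pulses, we determine the least fluence of the climb within a factor $\pi^2/2$ and give a pulse sequence that meets this bound for all relative phases. Double steps are optimal up to a constant factor, whereas single steps through a missing rung cost more by a factor that grows at least as the squared logarithm of the number of levels.

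---

Breaking a chosen bond with light is a long-standing aim of coherent control [1]. Vibrational ladder climbing (VLC) pursues it with an infrared pulse whose frequency follows the shrinking spacing of the vibrational levels [2]. Experimentally, VLC has dissociated a metal carbonyl [3] and has recently been detected in molecules on a surface [4]. Theoretically, controllability has been established on the assumption that the adjacent transition dipole moments (TDMs) are nonzero [5], or that the nonzero TDMs connect the levels [6]. Such assumptions are not automatic. Cancellations in overtone TDMs are familiar in spectroscopy [7], and de Lima et al. showed that a nonlinear dipole function can suppress dissociation at particular frequencies [8].

Horiba, Shirai, and Hirai [9] found that an adjacent TDM nearly vanishes in LiH and in HF, and named this the missing rung problem (MRP). They attributed it to approximate parity and argued that it affects every polar bond. Their remedy was a double-stepping pulse (DSP), which drives $\Delta\nu=2$. In simulations of LiH it improved the energy efficiency about fourfold, with a yield that depended strongly on the relative phase of the two pulses. That work did not establish which bonds have a missing rung, whether a double step is always available, or how far the method is from the best possible field.

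In this study, we address these three questions analytically. We consider

$$H(t)=H_0-\mu(x)\,\mathcal E(t),\qquad H_0=-\frac{\hbar^2}{2M}\frac{d^2}{dx^2}+V(x).$$

The bound states $\phi_n$ are real, their energies are $E_n$, and $f_{mn}=\langle\phi_m|f|\phi_n\rangle$. We say that a nonconstant $\mu$ has $k$ extrema if there are points $x_1<\dots<x_k$ such that $\mu'(x)\prod_l(x-x_l)$ never changes sign. The case $k=1$ is called single-peaked. Proofs not given in the text are in the Supplemental Material.

Our starting point is a generalized Thomas–Reiche–Kuhn sum rule,

$$\sum_m (E_m-E_n)\,g_{mn}\,\mu_{mn}=\frac{\hbar^2}{2M}\int g'\mu'\phi_n^2\,dx\equiv\sigma_n ,\tag{1}$$

in which the function $g$ is ours to choose. Consider first the harmonic oscillator with $g=x$. Only $m=n\pm1$ contribute, so the sum of Eq. (1) over the levels $0,\dots,n$ telescopes, as in the Christoffel–Darboux formula. It shows that $\mu_{n,n+1}/x_{n,n+1}$ is the average of $(\mu')_{jj}$ over $j\le n$. The parity selection rule is the special case in which every term vanishes.

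This argument does not need parity, and it survives anharmonicity exactly. Take the Morse potential $V=D(y^2-2y)$ with $y=e^{-x}$. Put $\Lambda=\sqrt{2MD}/\hbar$ and label the bound levels $0,\dots,N$. The coordinate $\eta=e^x$ couples only adjacent levels [10], and $g=\eta$ gives

$$\mu_{n,n+1}=\frac{y_{n,n+1}}{n+1}\sum_{j=0}^{n}\Big(\frac{d\mu}{dy}\Big)_{jj},\qquad y_{n,n+1}\neq0,\tag{2}$$

for $0\le n<N$. For the single-peaked dipole $\mu=Ay-By^2$ with $A,B>0$, this becomes

$$\mu_{n,n+1}=y_{n,n+1}\Big[A-2B+\frac{B(n+1)}{\Lambda}\Big].\tag{3}$$

The bracket vanishes at $n+1=\Lambda(2-A/B)$, which can lie on the ladder only if $B<A<2B$. For $A=3B$ the bond is polar, the dipole has one maximum and decays to zero, and yet every rung is stronger than for the monotone dipole $By$. Polarity therefore does not imply the MRP. At the other extreme, the single-peaked dipole $3y^2-2y^3$ makes every adjacent TDM vanish. Small single-peaked deformations of it remove any prescribed set of rungs and no others.

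We next consider a general *single well*. By this we mean a smooth $V$ whose only critical point is a nondegenerate minimum $V(x_e)=-D$, which tends to zero as $x\to\infty$, and which crosses zero at some $x_0<x_e$. Here $\mu$ is smooth, and $\mu$ and $\mu'$ are bounded. Let $\omega(E)$ be the classical frequency and $\theta$ the angle variable measured from the outer turning point. Define

$$\hat\mu_j(E)=\frac1\pi\int_0^\pi\mu(x(\theta))\cos j\theta\,d\theta .$$

The limit $\hbar\to0$ describes a ladder with many levels. In this limit

$$|\mu_{n,n+j}|=|\hat\mu_j(E_n)|+O(\hbar),\tag{4}$$

uniformly on compact subsets of $(-D,0)$. This is a uniform version of the Heisenberg correspondence [11]. A missing rung is thus a zero of $\hat\mu_1$.

**Theorem 1.** *Let $V$ be a single well, and suppose that $|\mu|\le KV'|V|^{-\beta}$ at large $x$ for some $K$ and some $0\le\beta<1/2$. Put*

$$I=\int_{x_0}^\infty\frac{\mu(x)}{\sqrt{-V(x)}}\,dx .$$

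*If $\mu'(x_e)I>0$, then $\hat\mu_1$ has opposite signs at the bottom and the top of the well, so a missing rung exists. If $\mu'(x_e)I<0$, the two signs agree, and a missing rung need not exist.*

The tail condition covers $V\sim -x^{-6}$ with $\mu\sim x^{-7}$. A dipole that keeps its sign and is still growing in magnitude at equilibrium must therefore produce a missing rung. This is the behavior described for LiH and HF in Ref. [9]. For the dipole of Eq. (3), $\mu'(x_e)I$ is a positive multiple of $(2B-A)(A-B)$, in agreement with the exact formula.

Here, we show that the remedy is more general than the problem. The idea is to choose $g$ so that its extrema coincide with those of $\mu$.

**Theorem 2.** *Let $V$ be a Morse potential with $N\ge k+1$, and let $\mu$ have $k$ extrema. Every bound level is joined to one of the $k+1$ highest levels by a chain of transitions with $|\Delta\nu|\le k+1$, all of whose TDMs are at least the number $\tau>0$ of Eq. (5) in modulus. For every $k\ge1$, there is such a dipole function for which $|\Delta\nu|\le k$ does not suffice.*

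To prove the first statement, choose the polynomial $g(\eta)$ of degree $k+1$ with

$$g'(x)=\pm\,\eta\prod_{l=1}^k(\eta-e^{x_l}),$$

taking the sign for which $g'\mu'\ge0$. For $n\le N-k-1$, Eq. (1) contains only terms with $|m-n|\le k+1$, and its right-hand side is strictly positive. Set

$$\tau=\min_{n\le N-k-1}\ \frac{\sigma_n}{\sum_m|E_m-E_n|\,|g_{mn}|}.\tag{5}$$

Let $S$ be the set of levels reachable from the starting level by transitions with $|\Delta\nu|\le k+1$ and TDM at least $\tau$ in modulus. Suppose that $S$ contains none of the $k+1$ highest levels, and sum Eq. (1) over $n\in S$. The summand is antisymmetric in $m$ and $n$, so terms with $m\in S$ cancel. Some terms remain because the total is positive, and each has $|\mu_{mn}|<\tau$. Hence

$$\sum_{n\in S}\sigma_n<\tau\sum_{n\in S}\sum_m|E_m-E_n|\,|g_{mn}|\le\sum_{n\in S}\sigma_n ,$$

which is a contradiction. ∎

For a single-peaked dipole, double steps thus repair the ladder however many rungs are missing. No approximation is involved. The chain may contain downward steps, and it ends at a level bound by at most $4D/\Lambda^2$. For the anharmonicity fitted to LiH in Ref. [9], $\Lambda\approx28$, so this is about 0.5% of the well depth.

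The sum rule also locates the bypass. Write $F_{jm}=(E_m-E_j)g_{jm}\mu_{jm}$. For $k=1$ and $n\le N-2$, summing Eq. (1) over the levels up to $n$ gives

$$F_{n,n+1}+F_{n,n+2}+F_{n-1,n+1}=\sum_{j=0}^n\sigma_j>0,\tag{6}$$

where the third term is absent for $n=0$. When the rung $n\to n+1$ disappears, the two double steps that span it must carry the whole right-hand side. This is an exact form of the complementarity between $\Delta\nu=1$ and $\Delta\nu=2$ observed in Ref. [9].

For a general well, the classical Sturm–Hurwitz argument [12] takes the place of the sum rule.

**Theorem 3.** *Let $V$ be a single well, and let $\mu$ have $k$ extrema with $\mu'(x_e)\ne0$. For every compact interval in $(-D,0)$ there is a $c>0$ such that, for all small $\hbar$, every level $n$ in that interval satisfies*

$$\max_{1\le j\le k+1}|\mu_{n,n+j}|\ge c .$$

The bypass can therefore be taken upward, and it stays strong while the TDM of the missing rung falls to $O(\hbar)$.

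We now turn to energy efficiency. For a field of duration $T$, the pulse energy per unit area is proportional to the fluence $\mathcal F=\int_0^T\mathcal E^2dt$. Resonant transfer requires $\mathcal F\propto1/T$, so we compare the product $T\mathcal F$ as $T\to\infty$.

Fix an initial level, a set of target levels, and a set $\mathcal G$ of permitted transitions. A family of fields *uses only $\mathcal G$* if the fraction of its fluence within some fixed distance of every other transition frequency tends to zero. Let $C(\mathcal G)$ be the infimum of $\liminf_{T\to\infty}T\mathcal F$ over all such families whose transfer probability tends to one. Give each permitted transition the length $1/|\mu_{mn}|$, and let $d(\mathcal G)$ be the length of the shortest path to the target.

**Theorem 4.** *Suppose that $\mu$ is bounded, that $H_0$ has finitely many bound states and otherwise continuous spectrum, and that the transition frequencies between bound states are distinct. Then*

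$$\hbar^2d(\mathcal G)^2\le C(\mathcal G)\le\frac{\pi^2}{2}\,\hbar^2d(\mathcal G)^2 .\tag{7}$$

*The upper value is achieved by successive resonant $\pi$ pulses of common amplitude $\pi\hbar d/T$ along a shortest path. Their transfer probability tends to one uniformly in their phases.*

The upper bound is the usual $\pi$-pulse construction [13]. The averaged fluence problem for finitely many levels was studied in Ref. [14], and related $L^1$ estimates appear in Ref. [6]. The lower bound in Eq. (7) holds for arbitrary pulse shapes and for the full Schrödinger equation, including the continuum.

A Morse potential satisfies the spectral assumptions whenever $\Lambda$ is irrational. Theorems 2 and 4 then show that, for every bounded single-peaked dipole, single and double steps carry the ground state to one of the two highest levels with probability tending to one.

Finally, we compare the costs. Let $\mathcal G_1$, $\mathcal G_2$, and $\mathcal G_\infty$ permit $|\Delta\nu|=1$, $|\Delta\nu|\le2$, and all transitions, respectively.

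**Theorem 5.** *Let $V$ be a single well, and let $\mu$ be single-peaked with $\mu'(x_e)\neq0$. Start from the ground state, and take as target all levels above a fixed $E_b\in(-D,0)$. As $\hbar\to0$,*

$$\hbar\,d(\mathcal G_2)\to\ell=\int_{-D}^{E_b}\frac{dE}{\omega(E)\max\{|\hat\mu_1(E)|,\,2|\hat\mu_2(E)|\}}<\infty ,\tag{8}$$

*and $\hbar\,d(\mathcal G_\infty)$ stays above a positive constant. If $\hat\mu_1$ has a zero in $(-D,E_b)$, then $\hbar\,d(\mathcal G_1)\ge c\ln(1/\hbar)$ for some $c>0$. In that case, under the assumptions of Theorem 4,*

$$\frac{C(\mathcal G_2)}{C(\mathcal G_\infty)}=O(1),\qquad \frac{C(\mathcal G_1)}{C(\mathcal G_2)}\ge c'\ln^2\frac1\hbar\quad(c'>0).\tag{9}$$

The number of levels climbed is proportional to $1/\hbar$. The advantage of double steps thus grows without bound with the length of the ladder, while no field of any shape can gain more than a further constant factor. Equation (8) also gives a design rule that needs no numerical pulse optimization: take a double step wherever $2|\hat\mu_2|>|\hat\mu_1|$.

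These results have limits. The model omits rotation and relaxation, and we do not treat the final step from a high bound level into the continuum. Theorems 3 and 5, and the reading of Theorem 1 through Eq. (4), are asymptotic. In Eq. (9), the long-pulse limit is taken first. We therefore claim no numerical yield for LiH at the pulse durations of Ref. [9]. Unlike adiabatic chirps, $\pi$ pulses also require accurate TDMs and frequencies.

In summary, a missing rung is forced when the slope of the dipole at equilibrium and its integral along the threshold orbit have the same sign, and it can be absent otherwise. A dipole with $k$ extrema can always be bypassed by steps of at most $k+1$ levels. This holds exactly for the Morse oscillator, where $k+1$ is optimal, and semiclassically for every single well. For single-peaked dipoles, the double step proposed for LiH is therefore a general remedy. It can be made independent of the relative phases, and its fluence is within a constant factor of the minimum.

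**References**

[1] P. Brumer and M. Shapiro, Chem. Phys. Lett. **126**, 541 (1986).

[2] S. Chelkowski, A. D. Bandrauk, and P. B. Corkum, Phys. Rev. Lett. **65**, 2355 (1990).

[3] I. Morichika, K. Murata, A. Sakurai, K. Ishii, and S. Ashihara, Nat. Commun. **10**, 3893 (2019).

[4] T. Mochizuki, S. Takahashi, A. Sakurai, and T. Sugimoto, arXiv:2608.01698.

[5] S. G. Schirmer, H. Fu, and A. I. Solomon, arXiv:quant-ph/0010031.

[6] U. Boscain, M. Caponigro, T. Chambrion, and M. Sigalotti, arXiv:1101.4313.

[7] E. S. Medvedev, J. Chem. Phys. **137**, 174307 (2012).

[8] E. F. de Lima and R. Egydio de Carvalho, Physica D **241**, 1753 (2012); E. F. de Lima, E. C. Rosado, L. K. Castelano, and R. Egydio de Carvalho, Phys. Lett. A **378**, 2657 (2014).

[9] T. Horiba, S. Shirai, and H. Hirai, arXiv:2108.00797.

[10] S. Odake and R. Sasaki, J. Math. Phys. **47**, 102102 (2006).

[11] O. Lev and P. Šťovíček, arXiv:hep-th/0611109.

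[12] P. Bérard and B. Helffer, Expo. Math. **38**, 27 (2020).

[13] T. Chambrion, arXiv:1103.1130.

[14] S. Grivopoulos and B. Bamieh, arXiv:quant-ph/0411112.

[15] P. M. Morse, Phys. Rev. **34**, 57 (1929).

[16] M. Zworski, *Semiclassical Analysis* (AMS, 2012).

[17] B. Helffer and D. Robert, Ann. Inst. H. Poincaré Phys. Théor. **41**, 291 (1984).

[18] G. Teschl, *Mathematical Methods in Quantum Mechanics* (AMS, 2009), Chap. 5.

---

# Supplemental Material

Below, $c$ and $K$ denote positive constants whose values may change from line to line.

## I. Sum rule for the Morse oscillator

Here, we derive Eqs. (1)–(3) and complete the proof of Theorem 2. Throughout the Morse results, $\mu$ is $C^1$. The functions $\mu$ and $\mu'$ are bounded for $x\ge0$ and grow at most exponentially as $x\to-\infty$.

Put $\kappa_n=\Lambda-n-\tfrac12$ and $z=2\Lambda y$. The bound states are [15]

$$E_n=-D\kappa_n^2/\Lambda^2,\qquad \phi_n\propto z^{\kappa_n}e^{-z/2}L_n^{(2\kappa_n)}(z),$$

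and $0<\kappa_N\le1$. Since $L_n^{(2\kappa_n)}(0)\ne0$, we have $\phi_n=p_n(\eta)\phi_0$ with $p_n$ a polynomial of degree exactly $n$.

Let $g$ be a polynomial of degree $r$ in $\eta$, and let $n\le N-r$. Then $g\phi_n$ is a linear combination of $\phi_0,\dots,\phi_{n+r}$. The same statement for a level $m<n-r$ shows that $g_{mn}=0$. Therefore

$$g\phi_n=\sum_{|m-n|\le r}g_{mn}\phi_m .$$

Applying $H_0-E_n$ and multiplying by $\mu\phi_n$ gives

$$\sum_m(E_m-E_n)g_{mn}\,\mu\phi_m\phi_n=-\frac{\hbar^2}{2M}\,\mu\,(g'\phi_n^2)' .$$

As $x\to\infty$, $g'\phi_n^2=O(e^{(r-2\kappa_n)x})$ with $\kappa_n>r$. As $x\to-\infty$, it decays faster than any exponential. Integration by parts now gives Eq. (1).

For $g=\eta$ we have $g'\mu'=-d\mu/dy$. Summation over the levels up to $n<N$ yields

$$(E_{n+1}-E_n)\,\eta_{n,n+1}\,\mu_{n,n+1}=-\frac{\hbar^2}{2M}\sum_{j=0}^n\Big(\frac{d\mu}{dy}\Big)_{jj}.$$

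For $\mu=y$, the sum equals $n+1$, so $\eta_{n,n+1}y_{n,n+1}\ne0$. Dividing the general identity by this special case gives Eq. (2).

The Hellmann–Feynman theorem, applied to the coefficient of $y$ in $V$, gives $y_{jj}=\kappa_j/\Lambda$. The identity $(V')_{jj}=0$ gives $(y^2)_{jj}=y_{jj}$. The first relation and $\sum_{j\le n}\kappa_j=(n+1)[\Lambda-(n+1)/2]$ give Eq. (3). The second shows that $\mu_0=3y^2-2y^3$ has $(d\mu_0/dy)_{jj}=0$ for all $j$, so all its adjacent TDMs vanish.

The transition frequencies are proportional to $(m-n)(2\Lambda-1-m-n)$. For irrational $\Lambda$, this number determines $m-n$ and $m+n$, so the frequencies are distinct.

### Prescribed missing rungs

Let $\mu=\mu_0+\varepsilon w$, with $w'$ smooth and supported in $(1,2)$. Since $\mu_0'<0$ on $[1,2]$, $\mu$ is single-peaked for small $\varepsilon$. We have

$$\Big(\frac{dw}{dy}\Big)_{jj}=-\int w'\eta\,p_j^2\phi_0^2\,dx .$$

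These functionals of $w'$ are linearly independent because the $p_j^2$ have distinct degrees. The $N$ partial sums in Eq. (2) can thus be given arbitrary values, up to the common factor $\varepsilon$. In particular, they can vanish on exactly any chosen set of rungs.

### Optimality of the step size

Let $q(\eta)$ be the orthogonal polynomial of degree $k$ for the weight $e^{-x^2}\eta\,\phi_0^2\,dx$. It has $k$ simple positive zeros, so $\mu'=e^{-x^2}q(\eta)$ defines a bounded dipole with $k$ extrema. Equation (1) with $n=0$ and $g=p_j$ gives

$$(E_j-E_0)\mu_{0j}=\frac{\hbar^2}{2M}\int q\,\frac{dp_j}{d\eta}\,e^{-x^2}\eta\,\phi_0^2\,dx=0,\qquad 1\le j\le k .$$

The ground state has no allowed transition with $\Delta\nu\le k$. This proves the last statement of Theorem 2.

## II. Semiclassical transition dipole moments

Here, we prove Eq. (4) and a lower bound for the lowest rungs. We use three standard facts. Let $h=p^2/2M+V$.

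**(a) Localization [16].** Eigenfunctions below a fixed energy $E_b<0$ are exponentially small outside a fixed interval. Outside a larger interval, we may cut off $\mu$ and modify $V$ into a single well that is quadratic at infinity. The relevant energies and TDMs change by $O(\hbar^\infty)$.

**(b) Bohr–Sommerfeld rule [17].** We have $E_{n+1}-E_n=\hbar\omega(E_n)+O(\hbar^2)$, uniformly from the bottom of the well to $E_b$.

**(c) Weyl calculus [16].** For smooth compactly supported $a$, $b$, and $f$, the following hold in operator norm:

$$\mathrm{Op}(a)\mathrm{Op}(b)=\mathrm{Op}(ab)+O(\hbar),\qquad f(H_0)=\mathrm{Op}(f(h))+O(\hbar),$$

$$[H_0,\mathrm{Op}(a)]=-i\hbar\,\mathrm{Op}(\dot a)+O(\hbar^2).$$

The dot is the derivative along the classical flow.

Let $\chi\in C_c^\infty((-D,0))$ equal one near the energy interval considered. Put $R=\mathrm{Op}(\chi(h)e^{ij\theta})$. Since $\dot\theta=\omega(h)$, fact (c) gives

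$$\big(H_0-E_n-j\hbar\omega(E_n)\big)R\phi_n=O(\hbar^2),\qquad\|R\phi_n\|=1+O(\hbar).$$

By (b), every eigenvalue except $E_{n+j}$ is at least $c\hbar$ away from $E_n+j\hbar\omega(E_n)$. Hence $R\phi_n=\zeta\phi_{n+j}+O(\hbar)$ with $|\zeta|=1+O(\hbar)$, and

$$\bar\zeta\,\mu_{n+j,n}=\langle\phi_n|\mathrm{Op}(b)|\phi_n\rangle+O(\hbar),\qquad b=\chi(h)e^{-ij\theta}\mu .$$

The orbit average of $b$ is $\chi(h)\hat\mu_j(h)$. Integration along the orbits gives $b=\chi(h)\hat\mu_j(h)+\dot a$ with $a$ smooth and compactly supported. A commutator with $H_0$ has zero expectation in $\phi_n$, so the term $\dot a$ contributes $O(\hbar)$. The other term contributes $\hat\mu_j(E_n)+O(\hbar)$. This proves Eq. (4).

### Lowest rungs

Put $x_e=0$, $U=V+D$, and $\epsilon_n=E_n+D$, and let $\omega_e$ be the harmonic frequency. We show that, if $\mu'(0)\neq0$, there is an $\epsilon_*>0$ such that for small $\hbar$

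$$|\mu_{n,n+1}|\ge c\sqrt{\hbar(n+1)}\qquad\text{whenever }\epsilon_n\le\epsilon_* .\tag{S1}$$

After the modification in (a), $U$ is comparable to $x^2$ and $U''$ is bounded. The min–max principle gives $\epsilon_n\ge c\hbar(n+1)$. Expanding $\|(p^2/2M+U)\phi_n\|^2$ and discarding nonnegative terms gives $\|U\phi_n\|^2\le\epsilon_n^2+K\hbar^2$. Thus $\|x^2\phi_n\|\le K\epsilon_n$.

The operator $b^\dagger=M\omega_ex-ip$ satisfies

$$[H_0,b^\dagger]=\hbar\omega_eb^\dagger+\hbar(V'-M\omega_e^2x),\qquad \|b^\dagger\phi_n\|^2=2M\epsilon_n+M\hbar\omega_e+O(\epsilon_n^{3/2}).$$

The first identity gives $(H_0-E_n-\hbar\omega_e)b^\dagger\phi_n=O(\hbar\epsilon_n)$. For small $\epsilon_*$, fact (b) places every level except $n+1$ at least $\hbar\omega_e/2$ away from $E_n+\hbar\omega_e$. Hence $b^\dagger\phi_n=\zeta\phi_{n+1}+O(\epsilon_n)$, and the second identity gives $|\zeta|\ge c\sqrt{\epsilon_n}$.

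Since $p=iM[H_0,x]/\hbar$, we have

$$\zeta=M\big[\omega_e+(E_{n+1}-E_n)/\hbar\big]\,x_{n+1,n}.$$

Therefore $|x_{n,n+1}|\ge c\sqrt{\epsilon_n}$. Finally, $\mu_{n,n+1}=\mu'(0)x_{n,n+1}+O(\epsilon_n)$, which gives Eq. (S1) for small $\epsilon_*$.

## III. Zeros of the Fourier coefficients

Here, we prove Theorems 1 and 3.

### Existence of the missing rung

An orbit of small amplitude $a$ has $x=x_e+a\cos\theta+O(a^2)$. Thus $\hat\mu_1=\mu'(x_e)a/2+O(a^2)$, which has the sign of $\mu'(x_e)$.

For an orbit with turning points $x_\pm$,

$$\frac{\pi\hat\mu_1(E)}{\omega(E)}=\sqrt{\frac M2}\int_{x_-}^{x_+}\frac{\mu\cos\theta}{\sqrt{E-V}}\,dx .$$

As $E\uparrow0$, we have $x_+\to\infty$ while the speed stays bounded, so $\omega\to0$. Fix a large $X$. The travel time from $x_-$ to $X$ stays bounded, so $\theta\to\pi$ uniformly on $[x_-,X]$. Since $V'(x_0)\neq0$, this part of the integral tends to $-\int_{x_0}^X\mu\,dx/\sqrt{-V}$.

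On $[X,x_+]$, substitute $w=-V$. The tail condition and $w\ge w-|E|$ bound the remaining part by

$$K\int_{|E|}^{|V(X)|}\frac{w^{-\beta}\,dw}{\sqrt{w-|E|}}\le\frac{K\,|V(X)|^{1/2-\beta}}{1/2-\beta}.$$

This tends to zero as $X\to\infty$, uniformly in $E$. The same estimate shows that $I$ converges. Hence $\pi\hat\mu_1/\omega\to-\sqrt{M/2}\,I$, and $\hat\mu_1$ has the sign of $-I$ near the top.

Comparing the two signs proves Theorem 1. Equation (3) with $A=3B$ is an example without a missing rung. For that family, $\mu'(x_e)=2B-A$ and $I=\pi(A-B)/\sqrt D$.

### Existence of the bypass

Fix $E$ and put $f(\theta)=\mu(x(\theta))$. This function is nonconstant because $\mu'(x_e)\ne0$. Let $\theta_1,\dots,\theta_r$, with $r\le k$, be the angles in $(0,\pi)$ at which the orbit meets the points $x_l$. Write

$$P(\theta)=\sin\theta\prod_{l=1}^r(\cos\theta-\cos\theta_l)=\sum_{j=1}^{r+1}s_j\sin j\theta .$$

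On $(0,\pi)$, the product $f'P$ has one sign and is not identically zero. Integration by parts gives

$$0\ne\int_0^\pi f'P\,d\theta=-\pi\sum_{j=1}^{r+1}j\,s_j\,\hat\mu_j(E).$$

Thus $\max_{j\le k+1}|\hat\mu_j(E)|$ is positive. It is continuous in $E$, so it is bounded below on compact intervals. Equation (4) now gives Theorem 3.

## IV. Fluence in the long-pulse limit

Here, we prove Theorem 4. Put $s=t/T$ and $u_T(s)=T\mathcal E(Ts)/\hbar$, so that $T\mathcal F=\hbar^2\|u_T\|^2$ in $L^2(0,1)$. The state in the interaction picture obeys

$$\psi_T'=iW_T\psi_T,\qquad W_T(s)=u_T(s)\,e^{iH_0Ts/\hbar}\mu\,e^{-iH_0Ts/\hbar}.$$

### Averaged dynamics

Take a sequence $T\to\infty$ along which $\|u_T\|\le K$, and put $\omega_{mn}=(E_m-E_n)/\hbar$. After passing to a subsequence, $\|u_T\|$ converges and $u_Te^{i\omega_{mn}Ts}$ has a weak limit $u_{mn}=\bar u_{nm}$ for each pair of bound levels.

Let $a(s)=\sum_na_n(s)\phi_n$ be the solution, with the same initial state, of

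$$a_m'=i\sum_n\mu_{mn}u_{mn}a_n .\tag{S2}$$

We abbreviate this as $a'=iWa$, and claim that $\psi_T\to a$ uniformly on $[0,1]$.

Define $\rho_T(s)=\int_0^s(W_T-W)a\,ds'$. Its finitely many bound-state components tend to zero pointwise by weak convergence. They do so uniformly because they are equicontinuous.

Its continuum component is a finite sum of terms

$$\int_0^su_T\,a_n\,e^{i(H_0-E_n)Ts'/\hbar}v_n\,ds',$$

where $v_n$ is the continuum part of $\mu\phi_n$. Put $\gamma_n(t)=\langle v_n|e^{iH_0t/\hbar}|v_n\rangle$. By the Cauchy–Schwarz inequality, the squared norm of each term is at most

$$K^2\Big(\int_0^1\!\!\int_0^1|\gamma_n(T(s'-s''))|^2\,ds'ds''\Big)^{1/2}.$$

Wiener's theorem [18] states that the time average of $|\gamma_n|^2$ tends to zero for a vector in the continuous subspace. Hence $\sup_s\|\rho_T\|\to0$.

The vector $\xi=\psi_T-a-i\rho_T$ satisfies $\xi'=iW_T\xi-W_T\rho_T$ and $\xi(0)=0$. Unitarity gives $\|\xi\|\le K\|\mu\|_\infty\sup_s\|\rho_T\|$, which proves the claim.

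### Lower bound

It suffices to consider a family with finite $\liminf T\mathcal F$, and a subsequence that realizes this value. The frequencies $\omega_{mn}$ with $m\ne n$ are distinct. Expanding $\|u_T-\sum_{m\ne n}u_{mn}e^{-i\omega_{mn}Ts}\|^2\ge0$ and using the Riemann–Lebesgue lemma gives

$$\sum_{m\ne n}\|u_{mn}\|^2\le\lim\|u_T\|^2 .\tag{S3}$$

If a transition is not permitted, then $u_{mn}=0$ by Plancherel's theorem. Indeed, the spectral weight of $u_T$ within $\delta T$ of $\pm\omega_{mn}T$ tends to zero for some $\delta>0$. The spectral weight of a fixed test function multiplied by $e^{\pm i\omega_{mn}Ts}$ concentrates in that same range.

Take any finite $L\le d(\mathcal G)$. Let $f_n$ be the smaller of $L$ and the path distance from the initial level to $n$. Then $|f_m-f_n|\,|\mu_{mn}|\le1$ for every permitted transition. Equation (S2) gives

$$\Big|\frac{d}{ds}\sum_nf_n|a_n|^2\Big|\le\sum_{m\ne n}|u_{mn}||a_m||a_n|\le\Big(\sum_{m\ne n}|u_{mn}|^2\Big)^{1/2}.$$

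A complete transfer raises $\sum_nf_n|a_n|^2$ from $0$ to $L$. Integrating over $s$ and using Eq. (S3) gives $L\le\lim\|u_T\|$. This is the lower bound in Eq. (7), including the case $d=\infty$.

### Upper bound

Let the transitions $e$ of a shortest path have TDMs $\mu_e$ and frequencies $\omega_e$. Divide $[0,1]$ into consecutive intervals of lengths $1/(d|\mu_e|)$. On the interval of $e$, take

$$u_T=\pi d\cos(\omega_eTs+\varphi_e).$$

This family uses only $\mathcal G$, and $\|u_T\|^2\to\pi^2d^2/2$.

On each interval, only the transition $e$ survives in Eq. (S2), with $|u_{mn}|=\pi d/2$. It rotates the two amplitudes through the angle $\pi/2$ and so transfers the whole population, whatever $\varphi_e$ is. If the phases depend on $T$, the same argument applies along every subsequence on which they converge. The convergence is therefore uniform in the phases.

## V. Length of the shortest path

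Here, we prove Theorem 5.

### Double steps

Put $Q=\max\{|\hat\mu_1|,2|\hat\mu_2|\}$. By Sec. III, $Q$ is positive on $(-D,E_b]$, and $Q\ge c\sqrt{E+D}$ near the bottom. Thus $\ell$ is finite.

Fix a small $\epsilon>0$. Below the energy $-D+\epsilon$, take single steps. By Eq. (S1), their total length is at most $K\sqrt\epsilon/\hbar$ for small $\hbar$.

Above that energy, choose at each level the $j\in\{1,2\}$ that maximizes $j|\hat\mu_j|$. By Eq. (4) and fact (b), the length of this step is

$$\frac{1}{|\mu_{n,n+j}|}=\big(1+O(\hbar)\big)\,\frac{E_{n+j}-E_n}{\hbar\,\omega(E_n)\,Q(E_n)} .$$

These lengths form a Riemann sum, so $\limsup\hbar\,d(\mathcal G_2)\le\ell+K\sqrt\epsilon$.

Conversely, the right-hand side is a lower bound for the length of any step with $j\le2$ in this energy range. Every path must cross the whole range, so $\liminf\hbar\,d(\mathcal G_2)$ is at least the integral in Eq. (8) taken from $-D+\epsilon$. Letting $\epsilon\to0$ proves Eq. (8).

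### Arbitrary steps

We have $[H_0,\mu]=-i\hbar(p\mu'+\mu'p)/2M$, and $\|p\phi_n\|^2\le2MD$ for every bound state. Therefore

$$|E_m-E_n|\,|\mu_{mn}|\le\hbar\,\|\mu'\|_\infty\sqrt{2D/M}.$$

Summing along any path gives

$$\hbar\,d(\mathcal G_\infty)\ge\frac{E_b-E_0}{\|\mu'\|_\infty\sqrt{2D/M}} .$$

### Single steps

Let $n_*$ be the level nearest to a zero of $\hat\mu_1$ in $(-D,E_b)$. Since $\hat\mu_1$ is smooth, Eq. (4) and fact (b) give

$$|\mu_{n,n+1}|\le K\hbar\,(|n-n_*|+1)\qquad\text{for }|n-n_*|\le c/\hbar .$$

A path of single steps must use all these rungs. Summing the harmonic series gives $\hbar\,d(\mathcal G_1)\ge c\ln(1/\hbar)$.

Inserting the three estimates into Eq. (7) gives Eq. (9).
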